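\documentclass[a4paper,12pt]{amsart}
\usepackage{fullpage,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\fw}{\mathfrak{w}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}

\begin{document}
\title[Calabi operators and the equivalence problem]
{Calabi operators for general Riemannian metrics and the order of Cartan's equivalence problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

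\begin{abstract}
Near a regular point of a Riemannian $n$-manifold, a single integer governs the order of the integrability conditions for the range of the Killing operator, the number of derivatives of curvature needed to find the Killing fields, and the number needed to determine the metric up to local isometry. We show that this integer is at most $n+O(n^{6/7})$. Since it can be as large as $n-4$, the optimal order in all three problems is asymptotic to the dimension.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}\label{intro}

Let $(M,g)$ be a Riemannian manifold of dimension $n$, with curvature tensor $R$ and Killing operator $\cK:\sigma_a\mapsto\nabla_{(a}\sigma_{b)}$. In constant curvature, Calabi~\cite{C} identified the local range of $\cK$ as the kernel of a second order operator. Costanza, Eastwood, Leistner and McMillan~\cite{CELM} showed that a quotient of this operator does the same on most locally symmetric spaces. Gasqui and Goldschmidt~\cite{GG} had shown that third order suffices on all of them. For a general metric, such operators exist away from singular points~\cite{Kh} (see also~\cite{CELM2}). Our purpose is to find out how high their order must be. This is the same as asking how many derivatives of curvature are needed in Cartan's solution of the local equivalence problem.

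Let $E=TM\oplus\so(TM)$ and write $\rho:E\to TM$ for the projection. An element $Y=(\sigma,\mu)$ of $E$ acts on tensor fields by
\begin{equation}\label{action}
Y\cdot\tau=\nabla_\sigma\tau-\mu\cdot\tau .
\end{equation}
This is the Lie derivative when $Y$ is the $1$-jet of a Killing field. Put
$$F_j=(R,\nabla R,\ldots,\nabla^jR),\qquad E_j=\{Y\in E\mid Y\cdot F_j=0\},\qquad E_{-1}=E.$$
We call a point {\em regular\/} if the $E_j$ and $\rho(E_j)$ have constant rank nearby. Such points form a dense open set. At a regular point, let
$$q=\min\{j\geq0\mid E_j=E_{j+1}\}.$$
On a homogeneous space $q$ is the Singer invariant~\cite{S}. In general it has two classical meanings.
\begin{itemize}
\item The elements of $E_q$ are precisely the $1$-jets of local Killing fields~\cite{N,CO}.
\item The image of $F_{q+1}$, regarded as a function on the orthonormal frame bundle, determines the metric up to local isometry~\cite{Ca,O}.
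\end{itemize}

There is a third. Given a symmetric tensor $h$, identify the orthonormal frames of $g+\epsilon h$ with those of $g$ by means of $(1+\epsilon h)^{-1/2}$. Let $\cC_kh$ be the derivative at $\epsilon=0$ of the components of $F_k$ in these frames. The formula for the variation of curvature in~\cite{CELM} shows that $-2\cC_0$ is the Calabi operator of that article. Let $\cL_kh$ be $\cC_kh$ modulo the subbundle $E\cdot F_k$. Then $\cL_k$ is a linear differential operator of order at most $k+2$, and in \S\ref{generalities} we shall check that the complex
\begin{equation}\label{complex}
\textstyle\Lambda^1\xrightarrow{\ \cK\ }\bigodot^2\!\Lambda^1\xrightarrow{\ \cL_{q+1}\ }\cdots
\end{equation}
is locally exact. Here is our main result.

\begin{thm}\label{main}
There is an absolute constant $c$ such that
$$q\leq n+c\,n^{6/7}$$
at every regular point of every Riemannian $n$-manifold. Near such a point, therefore, the range of the Killing operator is the kernel of an operator of order at most $n+c\,n^{6/7}+3$, and the metric is determined up to local isometry by $n+c\,n^{6/7}+1$ derivatives of its curvature.

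On the other hand, for each $n\geq5$ there is a homogeneous metric with $q\geq n-4$ that is not determined by $F_{n-4}$, and for which no operator of order less than $n-1$ has the local range of $\cK$ as its kernel.
\end{thm}

Cartan's bound is $q<n(n+1)/2$. To describe its refinements, let $\fk_j=E_j\cap\so(TM)$ be the stabiliser of $F_j$. The codimension of $\rho(E_j)$ is the number of independent scalar invariants of $F_j$. At each step of Cartan's procedure, either a new scalar invariant appears or $\fk_j$ shrinks. This gives Karlhede's bound $q\leq n+\dim\fk_0$~\cite{Ka}. Gromov~\cite{G} observed that $\fk_j$ can shrink at most about $3n/2$ times, and the longest chain of subalgebras of $\so(n)$ is now known to have length $n+\lfloor n/4\rfloor-1$~\cite{BLS}. These yield $q\leq 9n/4$, which is the best bound that we can extract from the literature. The examples in Theorem~\ref{main} are of the kind found by Meusers~\cite{M}.

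Separate counts of the two kinds of step cannot give a bound below about $2n$, because each kind really can occur about $n$ times. The issue is whether a long run of one kind can be followed by a long run of the other. For Lorentzian $4$-manifolds Milson and Pelavas~\cite{MP} showed that the two counts do add up, so that Karlhede's bound is attained. We shall show that, for Riemannian metrics in high dimension, they do not. Say that $j$ is a {\em stall\/} if $1\leq j\leq q$ and $\rho(E_j)=\rho(E_{j-1})$, that is, if the $j$th step produces no new scalar invariant. Stalls turn out to force the existence of Killing fields.

\begin{thm}\label{stalls}
There is an absolute constant $c$ such that, at any regular point, the number of stalls is at most $\kappa+c\,n^{6/7}$, where $\kappa=\dim\rho(E_q)$ is the dimension of the orbits of the local Killing fields.
\end{thm}

At most $n-\kappa$ of the indices $1,\ldots,q$ are not stalls, so the upper bound in Theorem~\ref{main} follows. The proof of Theorem~\ref{stalls} occupies \S\S\ref{isotropy}--\ref{conclusion}. It uses the prolongation connection of Kostant~\cite{Ko}, as in~\cite{CELM,CELM2}, together with Cartan's notions of tableau and Cauchy characteristic. The examples are in~\S\ref{examples}.

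\section{The prolongation connection and its symbols}\label{generalities}

All our arguments are local, near a regular point. In proving Theorem~\ref{stalls} we may pass to any smaller open set, so we shall assume without comment that the finitely many bundle maps we meet have constant rank.

By \eqref{action}, the sections of $E$ are the derivations of tensor fields that commute with contractions and annihilate~$g$. They are closed under commutators, and so are the sections of each~$E_j$. The {\em prolongation connection\/} is
$$D_XY=[\nabla_X,Y]+\nabla_{Y\cdot X},\quad\mbox{explicitly}\quad
D_X(\sigma,\mu)=(\nabla_X\sigma-\mu X,\ \nabla_X\mu-R(X,\sigma)).$$
The first formula and the Jacobi identity give
\begin{align}
\nabla_X(Y\cdot\tau)&=(Y\cdot\nabla\tau)(X)+(D_XY)\cdot\tau,\label{leibniz}\\
Y\cdot X&=[\rho Y,X]+\rho(D_XY),\label{anchor}\\
D_X[Y,Z]&=[D_XY,Z]+[Y,D_XZ]+D_{Z\cdot X}Y-D_{Y\cdot X}Z.\label{derivation}
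\end{align}
Up to sign, the curvature of $D$ sends $Y$ to $(0,Y\cdot R)$ (cf.~\cite{CELM2}). Hence it annihilates~$E_0$.

If $Y$ is a section of $E_j$, then \eqref{leibniz} shows that $D_XY$ is a section of $E_{j-1}$ and that
\begin{equation}\label{contract}
(D_XY)\cdot\nabla^jR=-(Y\cdot\nabla^{j+1}R)(X).
\end{equation}
Thus $Y$ lies in $E_{j+1}$ if and only if $DY$ takes values in~$E_j$. It follows that $E_q$ is parallel and flat, that $E_j=E_q$ for $j\geq q$, and that $E_q$ contains every parallel subbundle of~$E_0$.

The next argument is essentially that of~\cite{GG,CELM2}.

\begin{prop}\label{exact}
The sequence \eqref{complex} is a locally exact complex.
\end{prop}
\begin{proof}
On the frame bundle, the soldering form $\theta$ and the connection form $\omega$ satisfy
$$d\theta=-\omega\wedge\theta,\qquad d\omega=-\omega\wedge\omega+\tfrac12R(\theta,\theta),\qquad
dF_j=F_{j+1}(\theta)-\omega\cdot F_j.$$
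The deformation $g+\epsilon h$ varies $(\theta,\omega)$ by a $1$-form $\eta$ with values in $E$, whose $TM$-component is $\frac12h$. A section $Y$ of $E$ is an invariant vector field on the frame bundle. Its flow varies $(\theta,\omega)$ by $DY$ and $F_k$ by $Y\cdot F_k$, and the symmetric part of the $TM$-component of $DY$ is $\cK(\rho Y)$. By uniqueness of the Levi-Civita connection, $h$ is in the range of $\cK$ exactly when $\eta=DY$ for some~$Y$. In that case $\cL_kh=0$ for all~$k$.

Conversely, suppose that $\cC_{q+1}h=Y\cdot F_{q+1}$ and put $\eta'=\eta-DY$. This variation leaves $F_{q+1}$ unchanged. Linearising the third equation above shows that $\eta'$ takes values in~$E_q$. Linearising the first two shows that $\eta'$ is closed with respect to~$D$. As $E_q$ is flat, locally $\eta'=DY'$, and so $\eta=D(Y+Y')$.
\end{proof}

Now define the {\em symbols\/}
$$\Sigma_j=\{Y\cdot\nabla^jR\mid Y\in E_{j-1}\}\cong E_{j-1}/E_j .$$
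Their dimensions add up to at most $n^2$. By the Ricci identity, an element of $\Sigma_j$ is symmetric in its $j$ derivative indices, and we regard it as a polynomial map of degree $j$ on the tangent space~$V$. Write $\partial_X$ for contraction with $X\in V$. By~\eqref{contract}, $\partial_X\Sigma_{j+1}\subseteq\Sigma_j$. If $Y$ and $Z$ are sections of $E_j$ and $E_{j-1}$, then
$$Y\cdot(Z\cdot\nabla^jR)=[Y,Z]\cdot\nabla^jR.$$
So $\Sigma_j$ is preserved by the sections of $E_j$, and in particular it is a $\fk_j$-module.

For $j\geq1$, the {\em Cauchy characteristic\/} distribution is
$$C_j=\{X\mid\partial_X\Sigma_j=0\}=\{X\mid D_X\mbox{ preserves the sections of }E_{j-1}\}.$$
It is preserved by the sections of $E_j$. It is integrable because the curvature of $D$ annihilates $E_0$, and $C_j\subseteq C_{j+1}$ because contractions commute.

Finally, let $\Theta_j$ be the component of $\nabla^jR$ orthogonal to the tensors fixed by~$\fk_{j-1}$. It is annihilated by~$\fk_j$. It lies in the $\fk_{j-1}$-module generated by $\fk_{j-1}\cdot\nabla^jR\subseteq\Sigma_j$, so it too is a polynomial with all its contractions in~$\Sigma_{j-1}$. At a stall,
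\begin{equation}\label{stall}
E_{j-1}=\fk_{j-1}+E_j\qquad\mbox{and}\qquad\Sigma_j=\fk_{j-1}\cdot\Theta_j\neq0 .
\end{equation}

\section{Stalls and isotropy}\label{isotropy}

We begin by bounding the number of stalls in terms of the isotropy. As the argument will be needed twice, we state it abstractly.

Let $\fa_0\supseteq\fa_1\supseteq\cdots$ be compact Lie algebras acting orthogonally on a Euclidean space~$U$. For each $j$, let $A_j$ be an orthogonal $\fa_j$-module, with an $\fa_{j+1}$-equivariant inclusion $A_{j+1}\subseteq U^*\otimes A_j$. For $j\geq1$, let $A_j'$ be the space of elements of
$$U^*\otimes A_j\subseteq U^*\otimes U^*\otimes A_{j-1}$$
that are symmetric in the two copies of $U^*$, and suppose that $A_{j+1}\subseteq A_j'$. Call $j\geq2$ {\em exceptional\/} if $A_j=\fa_{j-1}\Theta\neq0$ for some $\Theta\in A_{j-1}'$ annihilated by~$\fa_j$.

\begin{lemma}\label{abstract}
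There are at most $\sqrt{2\dim\fa_0}+2$ exceptional indices.
\end{lemma}
\begin{proof}
Suppose that $Z\in\fa_j$ acts trivially on $A_j$, and that $Q\in A_j'\otimes\mathbb{C}$ is an eigenvector of $Z$ with eigenvalue~$\chi$. Then $Q\in U_\chi^*\otimes A_j$, where $U^*_\chi$ is the $\chi$-eigenspace in $U^*\otimes\mathbb{C}$. By symmetry, every contraction $P=\partial_XQ\in A_j\otimes\mathbb{C}$ satisfies
\begin{equation}\label{eigen}
P\in U_\chi^*\otimes A_{j-1}.
\end{equation}

Suppose first that $Z$ belongs to a semisimple subalgebra $\fs\subseteq\fa_j$ acting trivially on~$A_j$. Then $P$ is $\fs$-invariant, so the covectors occurring in $P$ span an $\fs$-submodule of~$U_\chi^*$. The trace of $Z$ on this submodule is zero, so $\chi=0$ or $P=0$. Thus $\fs$ acts trivially on~$A_j'$. Hence $[\fa_j,\fa_j]$ acts on $A_j'$ through its image $L_j$ in $\so(A_j)$, and $\dim L_{j+1}\leq\dim L_j$.

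Let $j$ be exceptional and let $\fz$ be the centre of~$\fa_{j-1}$. Then $A_j=L_{j-1}\Theta+\fz\Theta$. The image $H$ of $[\fa_j,\fa_j]$ in $L_{j-1}$ annihilates $\Theta$. It therefore acts trivially on $\fz\Theta$, and it acts on $L_{j-1}\Theta$ as on a quotient of $L_{j-1}/H$. Put $e=\dim L_{j-1}/H$. Since $L_j$ is the image of $H$ in $\so(A_j)$, we have
$$\dim L_j\leq\tfrac12e(e-1)\qquad\mbox{and}\qquad\dim L_{j-1}\geq\dim L_j+e.$$
If $L_j\neq0$, these give $\sqrt{2\dim L_{j-1}}\geq\sqrt{2\dim L_j}+1$. So at most $\sqrt{2\dim\fa_0}$ exceptional indices have $L_j\neq0$.

It remains to show that an exceptional $j$ with $L_{j-1}=0$ is the last one. In this case $A_j=\fz\Theta$, on which $\fa_j$ acts trivially. Take any $Z\in\fa_j$ and $P$ as in \eqref{eigen}, with $\chi\neq0$. Write $P=B\Theta$ with $B\in\fz\otimes\mathbb{C}$, and decompose $\Theta=\sum\Theta_\lambda$ with $\Theta_\lambda\in U^*_\lambda\otimes A_{j-1}$. As $B$ commutes with $Z$, we find that $P=B\Theta_\chi$ and $B\Theta_{-\chi}=0$. But $B$ is a normal operator with adjoint $-\bar B$, so $\bar B\Theta_{-\chi}=0$. Taking complex conjugates gives $P=0$.

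Thus $\fa_j$ acts trivially on $A_j'$ as well as on~$A_j$. It therefore acts trivially on the span $U_1\subseteq U^*$ of the covectors occurring in~$A_j'$. By symmetry, $A_i'\subseteq U_1\otimes\cdots\otimes U_1\otimes A_j$ for all $i\geq j$. So $\fa_j$ acts trivially on every such $A_i'$, and no later index is exceptional.
\end{proof}

Taking $\fa_i=\fk_{l+i}$ and $A_i=\Sigma_{l+i}$, we deduce from \eqref{stall} that
\begin{equation}\label{later}
\#\{\mbox{stalls }j>l\}\leq\sqrt{2\dim\fk_l}+3.
\end{equation}

\section{Large isotropy}\label{large}

In proving Theorem~\ref{stalls} we may suppose that $n$ is large. Put
$$r=\lceil n^{5/7}\rceil,\qquad d=n^{8/7},\qquad m=\lceil2\sqrt{rn}\,\rceil,$$
so that $n\leq d<r^2/2$. The {\em large part\/} $\fb$ of a subalgebra $\fk\subseteq\so(n)$ is the sum of its simple ideals of rank at least~$r$. These ideals are classical. Since $\fk$ has rank at most $n/2$,
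\begin{equation}\label{small}
\dim\fk/\fb\leq(2r+1)n/2\leq m^2/2 .
\end{equation}

Call a $\fb$-module {\em elementary\/} if its complexification is a sum of trivial modules, defining modules of simple ideals of $\fb$, and their duals. By Weyl's dimension formula, every other irreducible module has dimension at least $r^2/2$. So every module of dimension at most $d$ is elementary.

For any $\fb$-module $A$, write $A=A^0\oplus A^1$, where $A^0$ is the fixed subspace and $A^1=\fb A$. A tensor product of three defining modules or their duals has no invariants. This has the following consequence.
\begin{equation}\label{swap}
\parbox{0.86\textwidth}{If $W=W^1$, $A$ and $B$ are elementary, then an equivariant map $W\otimes A\to B$ sends $W\otimes A^0$ into $B^1$, and $W\otimes A^1$ into $B^0$.}
\end{equation}

Call an index $l\geq3$ {\em good\/} if $\Sigma_{l-3},\ldots,\Sigma_l$ all have dimension at most~$d$. At most $3+4n^2/d$ indices are not good.

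\begin{prop}\label{cauchy}
Let $l$ be good, let $\fb$ be the large part of $\fk_l$, and put $W=\fb V$. If there are at least $m+4$ stalls strictly between $l$ and $j$, then $W\subseteq C_j$ and $C_j$ has codimension at most~$(d/r)^2$.
\end{prop}
\begin{proof}
We first show that
\begin{equation}\label{three}
\partial_{X_1}\partial_{X_2}\partial_{X_3}P=0\qquad\mbox{for }X_i\in W\mbox{ and }P\in\Sigma_l.
\end{equation}
If not, then after complexifying we may take $P$ and the $X_i$ to be weight vectors, with weights $\nu$ and~$\lambda_i$. We may also take the $\lambda_i$ to be non-zero. Indeed, a zero weight occurs in a defining module only for $\so(2k+1)$, and three vectors of $\mathbb{R}^{2k+1}$ may first be rotated into~$\mathbb{R}^{2k}$.

In the usual notation, the weights of an elementary module are $0$ or~$\pm\varepsilon_a$. Since contractions commute, $\nu+\sum_{i\in I}\lambda_i$ has this form for every $I\subseteq\{1,2,3\}$. If $\nu\neq0$, then each $\lambda_i=-\nu$ and the full sum is $-2\nu$, which is impossible. If $\nu=0$, then $\lambda_i+\lambda_k=0$ whenever $i\neq k$, which is also impossible. This proves~\eqref{three}.

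For $i\geq l$, let $\cP_i$ be the space of polynomials of degree $i$ whose $(i-l)$-fold contractions all lie in~$\Sigma_l$. It is a $\fk_l$-module containing $\Sigma_i$ and, when $i>l$, containing~$\Theta_i$. By~\eqref{three}, its elements have degree at most two in the variables of~$W$. So contraction with vectors from $V^0$ gives an equivariant inclusion
$$\cP_{i+1}\subseteq(V^0)^*\otimes\cP_i .$$
In particular, every $\cP_i$ is elementary.

Let $\bar\Sigma_i$ be the projection of $\Sigma_i$ to $\cP_i^0$. Then $\bar\Sigma_{i+1}\subseteq(V^0)^*\otimes\bar\Sigma_i$, and $\fk_i$ acts on $\bar\Sigma_i$ and on $V^0$ through its image in $\fk_l/\fb$. Apply Lemma~\ref{abstract} to these modules and images. Projecting \eqref{stall} shows that every stall $i\geq l+2$ with $\bar\Sigma_i\neq0$ is exceptional. By~\eqref{small}, one of the first $m+4$ stalls after $l$ has $\bar\Sigma_i=0$, and then all later $\bar\Sigma_i$ vanish too. Hence
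$$\Sigma_{j-1}\subseteq\cP^1_{j-1}\qquad\mbox{and}\qquad\Sigma_j\subseteq\cP^1_j.$$
For $X\in W$, it follows from \eqref{swap} that $\partial_X\Sigma_j\subseteq\Sigma_{j-1}\cap\cP^0_{j-1}=0$. So $W\subseteq C_j$.

Finally, suppose that $X\in V^0$ and $\partial_X\Sigma_l^1=0$. For $Q\in\Sigma_j$, the $(j-l)$-fold contractions of $Q$ with vectors from $V^0$ lie in $\Sigma_l^1$, so those of $\partial_XQ$ vanish. As $\partial_XQ$ has degree at most two in $W$, and $l\geq3$, it follows that $\partial_XQ=0$. The codimension of $C_j$ is therefore at most
$$\dim\operatorname{Hom}_\fb(\Sigma_l^1,\Sigma_{l-1})\leq(d/r)^2,$$
as required.
\end{proof}

\section{Along the Cauchy characteristics}\label{leaves}

Throughout this section, $l_0<l_1<\cdots<l_5$ are stalls, any two of them differing by at least~$2$, such that $C_{l_0}=C_{l_2}$. Write $C$ for this distribution and put $T=TM/C$. We shall use these stalls to construct a parallel subbundle of~$E_0$.

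For $j\geq l_0$, the bundle $E_j$ is parallel and flat along the leaves of $C$, and its sections preserve~$C$. Call a section {\em basic\/} if it is parallel along the leaves. Let $Y$ and $Z$ be basic sections of~$E_j$. Then $\rho Y$ is projectable by~\eqref{anchor}, and $[Y,Z]$ is basic by~\eqref{derivation}. If $X$ is a projectable vector field, then $D_XY$ is basic because the curvature of $D$ annihilates~$Y$. It follows that
$$\fg_j=\{Y\in E_j\mid\rho Y\in C\}$$
descends to a bundle of Lie algebras on the local leaf space. We identify a fibre of this bundle with its value at a point of the leaf. It then contains $\fk_j$ as a subalgebra.

For $j>l_0$, the action \eqref{action} gives representations of $\fg_j$ on $T$ and on $\Sigma_j\cong E_{j-1}/E_j$. On projectable and basic sections these are
$$X\mapsto\rho(D_XY)\bmod C\qquad\mbox{and}\qquad Z\mapsto[Y,Z]\bmod E_j.$$
They extend the usual representations of $\fk_j$, and the inclusion $\Sigma_{j+1}\subseteq T^*\otimes\Sigma_j$ is $\fg_{j+1}$-equivariant. The map
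$$\beta_j:\fg_j\to T^*\otimes\Sigma_j,\qquad\beta_j(Y)=DY\bmod E_j=-Y\cdot\nabla^{j+1}R$$
is a cocycle with kernel~$\fg_{j+1}$. It therefore defines an affine action of $\fg_j$ on $T^*\otimes\Sigma_j$, in which $\fg_{j+1}$ is the stabiliser of the origin. Let $O_{j+1}$ be the orbit of the origin under the connected group so generated.

We shall call a representation {\em skew\/} if it preserves some inner product.

\begin{lemma}\label{orbit}
If $j\geq l_1$ is a stall, then $O_j$ is compact and is a single orbit of~$\fk_{j-1}$. The action of $\fg_{j-1}$ on the affine span of $O_j$ has a fixed point and is skew. In particular, $\fg_j$ is skew on~$\Sigma_j$.
\end{lemma}
\begin{proof}
The algebra $\fk_{j-1}$ generates a compact group, which acts by rotations about the point~$\Theta_j$. By~\eqref{stall}, $\fg_{j-1}=\fk_{j-1}+\fg_j$. So the orbit of this compact group is open in $O_j$, and hence is all of it. A group of affine maps that preserves a compact set is relatively compact on the affine span of that set. Lastly, $\Sigma_j$ is the tangent space to $O_j$ at the origin.
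\end{proof}

\begin{lemma}\label{transverse}
The representation of $\fg_{l_2}$ on $T$ is skew.
\end{lemma}
\begin{proof}
Put $b=l_2-l_1$ and consider the $b$-fold contraction $\bigodot^b T\otimes\Sigma_{l_2}\to\Sigma_{l_1}$. Using the inner products from Lemma~\ref{orbit}, let
$$\Gamma\subseteq\mathrm{GL}(T)\times\mathrm{O}(\Sigma_{l_1})\times\mathrm{O}(\Sigma_{l_2})$$
be the algebraic group that preserves this contraction. Then $\fg_{l_2}$ acts through the Lie algebra of~$\Gamma$.

Suppose that $(B,0,0)$ is in this Lie algebra. Let $P\in\Sigma_{l_2}$, and let $B_i$ denote $B$ acting in the $i$th of its $l_2$ symmetric slots. Then $\sum_{i\in I}B_iP=0$ for every set $I$ of $b$ slots. As $b<l_2$, all the $B_iP$ are equal, and hence zero. Since $C_{l_2}=C$, this means that $B=0$. So $\Gamma$ projects with finite kernel onto a closed subgroup of a compact group, and is itself compact.
\end{proof}

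For $j\geq l_2$, let $\fv_j$ be the ideal of $\fg_j$ that acts trivially on~$T$. Let $Y$ be a basic section of $\fv_{j+1}$ and let $X,X'$ be projectable. Then $D_XY$ is a section of~$\fg_j$. Its action on $X'$ is $\rho(D_{X'}D_XY)\bmod C$, which is symmetric in $X$ and~$X'$. It is also skew, by Lemma~\ref{transverse}. A tensor symmetric in its first two slots and skew in its last two is zero, so $D_XY$ is a section of~$\fv_j$. Together with~\eqref{derivation}, this gives
\begin{equation}\label{vertical}
D_X:\fv_{j+1}\to\fv_j\qquad\mbox{and}\qquad D_X[Y,Z]=[D_XY,Z]+[Y,D_XZ]
\end{equation}
on basic sections of~$\fv_{j+1}$.

For $j>l_2$, put $\fq_j=\fv_{j-1}/\fv_j\subseteq\Sigma_j$. Then $\beta_j(\fv_j)\subseteq T^*\otimes\fq_j$, and this gives an equivariant inclusion $\fq_{j+1}\subseteq T^*\otimes\fq_j$. As $\fv_j$ acts trivially on $T$, its action on $\Sigma_j$ is determined by the skew representation
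$$\pi:\fv_{l_2}\to\so(\Sigma_{l_2}).$$
So $\fv_j$ is skew on~$\fq_j$.

\begin{lemma}\label{parallel}
Let $\fn$ be the ideal of $\fv_{l_5-1}$ that acts trivially on~$\fq_{l_3}$. Then $\fn\subseteq E_q$.
\end{lemma}
\begin{proof}
An element $Y$ of $\fn$ acts trivially on $\fq_j$ for $l_3\leq j\leq l_5-1$. It therefore acts on $T^*\otimes\fq_{l_5-1}$ as translation by $\beta_{l_5-1}(Y)$. As $O_{l_5}$ is bounded, this translation is zero. Hence $\fn\subseteq\fv_{l_5}$.

In the same way, if $j$ is $l_3$ or $l_4$, then $\fv_{j-1}\cap\ker\pi\subseteq\fv_j$. So $\fq_j=\pi(\fv_{j-1})/\pi(\fv_j)$. Orthogonal projection with respect to the trace form of $\pi$ now gives a $\fv_j$-equivariant map $p_j:\fv_{l_2}\to\fq_j$ extending the quotient map $\fv_{j-1}\to\fq_j$.

For $l_3-1\leq j\leq l_4$, choose a smooth complement to $\fv_j$ in $\fv_{j-1}$ and identify it with~$\fq_j$. We can arrange that $\fq_{j-1}\subseteq\ker p_j$ for $j=l_3$ and $j=l_4$.

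Let $Y$ be a basic section of $\fn$ and let $X$ be projectable. With respect to our splitting, write
\begin{itemize}
\item $N_j:\fq_{j-1}\to\fq_j$ for the component of $\ad Y$,
\item $b_j:\fq_j\to\fq_{j-1}$ for the component of $D_X$,
\item $z_j:\fq_j\to\fq_j$ for the action of $D_XY\in\fv_{l_5-1}$.
\end{itemize}
Equivariance of $p_j$ implies that $N_{l_3}=0$ and $N_{l_4}=0$. Also, $b_{j+1}z_{j+1}=z_jb_{j+1}$. For $l_3\leq j<l_4$, the element $Y$ acts trivially on $\fq_j$, so the $\fq_j$-component of \eqref{vertical} reads
$$z_j=b_{j+1}N_{j+1}-N_jb_j.$$
Multiplying by $z_j$ and taking the trace gives
$$\tr z_j^2=\tr(z_{j+1}N_{j+1}b_{j+1})-\tr(z_jN_jb_j).$$
The sum over $l_3\leq j<l_4$ telescopes to zero. Each $z_j$ is skew, so they all vanish. In particular $z_{l_3}=0$, which says that $D_XY$ is a section of~$\fn$. Thus $\fn$ is a parallel subbundle of $E_0$, and is therefore contained in~$E_q$.
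\end{proof}

\section{Killing fields from stalls}\label{conclusion}

We can now prove Theorem~\ref{stalls}. Let $l$ be the first good stall. After $m+4$ further stalls, Proposition~\ref{cauchy} applies. From then on the increasing sequence $C_j$ changes at most $(d/r)^2$ times. So, among the next $4(d/r)^2+5$ good stalls, there are five with the same~$C_j$. Take $l_0,l_1,l_2$ to be the first, third and fifth of these. Take $l_3,l_4,l_5$ to be the second, fourth and sixth good stalls after~$l_2$. The hypotheses of \S\ref{leaves} then hold, and
\begin{equation}\label{earlier}
\#\{\mbox{stalls }j\leq l_5\}=O\big(n^2/d+m+(d/r)^2\big)=O(n^{6/7}).
\end{equation}
If we run out of stalls before reaching $l_5$, then the same estimate bounds their total number and we are done.

Write $\fk=\fk_{l_5-1}$ and let $\fb$ now denote the large part of~$\fk$. It is contained in the large part of $\fk_l$, because its simple ideals project trivially to ideals of smaller rank. By Proposition~\ref{cauchy}, $\fb V\subseteq C$, so $\fb\subseteq\fv_{l_5-1}$.

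Choose a $\fk$-invariant complement to $\fk$ in $\fg_{l_5-1}$, and let $\fw$ be its $\fb$-nontrivial part. Then $\fw=[\fb,\fw]\subseteq\fv_{l_5-1}$. As $\rho$ embeds $\fw$ in $V$, this module is elementary.

\begin{lemma}\label{translations}
We have $\fw\subseteq E_q$.
\end{lemma}
\begin{proof}
We first show that $\fw$ acts trivially on $O=O_{l_5}$. Use the fixed point from Lemma~\ref{orbit} to regard the affine span of $O$ as a skew representation $A$ of~$\fg_{l_5-1}$. As a $\fb$-module, $A$ is contained in $T^*\otimes\Sigma_{l_5-1}$. So it is elementary, because $\fb$ acts trivially on $T$ and $l_5$ is good. By~\eqref{swap}, each $Y\in\fw$ interchanges $A^0$ and~$A^1$.

Let $P=P^0+P^1\in A$ be the base point of~$O$. The function $|P^0|^2$ on $A$ is $\fk$-invariant, and so is constant on~$O$. Its second derivative along $\exp(tY)P$ therefore vanishes, which says that
\begin{equation}\label{balance}
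|YP^1|=|YP^0|\qquad\mbox{for all }Y\in\fw.
\end{equation}
Let $\fw'$ be an irreducible $\fb$-submodule of $\fw$, and let $\fs$ be a simple ideal of $\fb$ that acts non-trivially on it. As $\dim\fs>d\geq\dim\Sigma_{l_5}$, some non-zero $B\in\fs$ annihilates~$P$. Choose $Y'\in\fw'$ with $Y=[B,Y']\neq0$. Since $Y'P^1\in A^0$,
$$YP^1=B(Y'P^1)-Y'(BP^1)=0.$$
By~\eqref{balance}, $YP^0=0$. The map $Y\mapsto YP^0$ is $\fb$-equivariant, so it vanishes on the whole of~$\fw'$. Using \eqref{balance} once more, we find that $\fw P=0$. As $\fw$ is $\fk$-invariant and $O$ is a $\fk$-orbit, $\fw$ acts trivially on~$O$.

Now let $\fh$ be the ideal of $\fv_{l_5-1}$ generated by $\fw$ and~$\fn$. By what we have just shown, together with Lemma~\ref{parallel}, it is contained in~$\fv_{l_5}$. Being an ideal, it acts trivially on~$\fq_{l_5}$. The algebra $\fv_{l_5-1}/\fn$ is compact, since it has a faithful skew representation on~$\fq_{l_3}$. Its ideal $\fh/\fn$ is generated by commutators and is therefore semisimple. Thus
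$$\fh=[\fh,\fh]+\fn.$$
Suppose inductively that $\fh\subseteq\fv_j$ for some $j\geq l_5$. Then $\fh$ acts trivially on $T^*\otimes\fq_j$, so the cocycle $\beta_j$ vanishes on $[\fh,\fh]$. It also vanishes on $\fn$, by Lemma~\ref{parallel}. Hence $\fh\subseteq\fv_{j+1}$. We conclude that $\fh\subseteq E_q$.
\end{proof}

Let $w$ be the dimension of $(\fb\cap\fk_{l_5})V$. If $B\in\fb\cap\fk_{l_5}$, extend it to a section of~$\fk_{l_5}$. Then $D_XB\in E_{l_5-1}$, and $\rho(D_XB)=-BX$ lies in $\fb V\subseteq C$. It follows that $BX\in\rho(\fw)$. Lemma~\ref{translations} now shows that
$$\kappa=\dim\rho(E_q)\geq w.$$
On the other hand, $\fb\cap\fk_{l_5}$ embeds in $\so(w)$, so \eqref{small} gives
$$\dim\fk_{l_5}\leq\tfrac12w^2+\tfrac12m^2.$$
By~\eqref{later}, there are at most $w+m+3\leq\kappa+m+3$ stalls after~$l_5$. Together with~\eqref{earlier}, this proves Theorem~\ref{stalls}, and with it the first part of Theorem~\ref{main}.

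\section{Examples}\label{examples}

The metrics in this section are of the same kind as those of Meusers~\cite{M}. We include the details needed for the second part of Theorem~\ref{main}.

Let $N=n-1\geq4$ and $u>0$. Let $S$ be the orthogonal projection of $\mathbb{R}^N$ onto~$e_1$. Define a skew matrix $J$ by
$$Je_j=k_je_{j+1}-k_{j-1}e_{j-1},$$
where $k_1=\cdots=k_{N-2}=1$, $k_{N-1}=u$ and $k_0=k_N=0$. On $\mathbb{R}\times\mathbb{R}^N$, let $g_u$ be the metric with orthonormal coframe
$$\theta^0=dt,\qquad(\theta^1,\ldots,\theta^N)^{\top}=\exp\big(t(S-J)\big)\,dx.$$
It is a left-invariant metric on a Lie group. For the dual frame, the only non-zero covariant derivatives are
$$\nabla_{e_0}e_j=Je_j\quad(j\geq1),\qquad\nabla_{e_1}e_0=e_1,\qquad\nabla_{e_1}e_1=-e_0.$$
Up to skew symmetry, the only non-zero curvature forms are
$$\Omega_{10}=\theta^0\wedge(\theta^1+\theta^2)\qquad\mbox{and}\qquad\Omega_{20}=\theta^0\wedge\theta^1.$$
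By induction, $\nabla^kR$ is a polynomial in $\theta^0,\ldots,\theta^{k+2}$, with coefficients independent of $u$, for all $k\leq n-4$. So the metrics $g_u$ all have the same~$F_{n-4}$.

However, the curvature determines $\pm e_0$, the tensor $\nabla e_0$ then determines $\pm e_1$, and differentiation along $e_0$ determines $\pm e_2,\ldots,\pm e_N$ in turn. Hence $u=|\nabla_{e_0}e_N|$ is an invariant, and no two of the $g_u$ are locally isometric.

These metrics are analytic, and invariant polynomials separate the orbits of~$\mathrm{O}(n)$. So some scalar curvature invariant of $g_u$ is a non-constant polynomial in~$u$. Fix a value of $u$ at which its derivative is non-zero, and let $h=\partial g_u/\partial u$. As the invariant is constant on $M$, its variation along any Lie derivative of $g_u$ is zero. Therefore $h$ is not in the range of $\cK$ on any open set.

The $(n-2)$-jet of a metric in normal coordinates is determined by~$F_{n-4}$. So, at any given point, the $(n-2)$-jets of our metrics are related by a smooth family of diffeomorphisms. Differentiating in $u$ shows that $h$ has the same $(n-2)$-jet there as some~$\cK\sigma$. Consequently, every linear differential operator of order at most $n-2$ that annihilates the range of $\cK$ also annihilates~$h$.

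Integrability conditions for $g_u$ must therefore have order at least $n-1$. By Proposition~\ref{exact}, $q+3\geq n-1$. This completes the proof of Theorem~\ref{main}.

\section{Concluding remarks}

\subsection{The error term}
We have determined the largest possible value of $q$ asymptotically, but not exactly. The exponent $6/7$ comes from balancing the three terms in~\eqref{earlier}, and we have no reason to think it optimal. Section~\ref{leaves} uses only six stalls, and the loss comes from the dimension counts of~\S\ref{large}. We do not know whether $q-n$ is bounded above.

\subsection{Metrics without symmetry}
If $g$ has no local Killing fields, then Theorem~\ref{stalls} says that all but $O(n^{6/7})$ of the steps in Cartan's procedure produce a new scalar invariant. This is so however large the symmetry algebra of the curvature tensor may be.

\subsection{Other signatures}
Proposition~\ref{exact} holds in any signature. The bound on $q$, however, depends on compactness of the isotropy at every stage: in Lemma~\ref{abstract}, in the compactness of the orbits $O_j$, and in the sign of $\tr z_j^2$ in Lemma~\ref{parallel}. Our methods say nothing about the Lorentzian case.

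\begin{thebibliography}{99}

\bibitem{BLS} T.C. Burness, M.W. Liebeck, and A. Shalev,
{\em The length and depth of compact Lie groups},
Math. Z. {\bf294} (2020) 1457--1476.

\bibitem{C} E. Calabi,
{\em On compact, Riemannian manifolds with constant curvature I},
Proc. Sympos. Pure Math. vol.~3, Amer. Math. Soc. 1961, pp.~155--180.

\bibitem{Ca} \'E. Cartan,
{\em Le\c{c}ons sur la g\'eom\'etrie des espaces de Riemann},
second edition, Gauthier-Villars 1946.

\bibitem{CO} S. Console and C. Olmos,
{\em Curvature invariants, Killing vector fields, connections and cohomogeneity},
arXiv:0801.3211.

\bibitem{CELM} F. Costanza, M.G. Eastwood, T. Leistner, and B.B. McMillan,
{\em A Calabi operator for Riemannian locally symmetric spaces},
arXiv:2112.00841.

\bibitem{CELM2} F. Costanza, M.G. Eastwood, T. Leistner, and B.B. McMillan,
{\em The range of a connection and a Calabi operator for Lorentzian locally symmetric spaces},
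arXiv:2302.04480.

\bibitem{GG} J. Gasqui and H. Goldschmidt,
{\em D\'eformations infinit\'esimales des espaces riemanniens localement sym\'etriques I},
Adv. Math. {\bf48} (1983) 205--285.

\bibitem{G} M. Gromov,
{\em Partial Differential Relations}, Springer 1986.

\bibitem{Ka} A. Karlhede,
{\em A review of the geometrical equivalence of metrics in general relativity},
Gen. Relativity Gravitation {\bf12} (1980) 693--707.

\bibitem{Kh} I. Khavkine,
{\em Compatibility complexes of overdetermined PDEs of finite type, with applications to the Killing equation},
Class. Quantum Grav. {\bf36} (2019) 185012.

\bibitem{Ko} B. Kostant,
{\em Holonomy and the Lie algebra of infinitesimal motions of a Riemannian manifold},
Trans. Amer. Math. Soc. {\bf80} (1955) 528--542.

\bibitem{M} C. Meusers,
{\em High Singer invariant and equality of curvature},
Bull. Belg. Math. Soc. Simon Stevin {\bf9} (2002) 491--502.

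\bibitem{MP} R. Milson and N. Pelavas,
{\em The curvature homogeneity bound for Lorentzian four-manifolds},
arXiv:0711.3851.

\bibitem{N} K. Nomizu,
{\em On local and global existence of Killing vector fields},
Ann. of Math. {\bf72} (1960) 105--120.

\bibitem{O} P.J. Olver,
{\em Equivalence, Invariants, and Symmetry}, Cambridge University Press 1995.

\bibitem{S} I.M. Singer,
{\em Infinitesimally homogeneous spaces},
Comm. Pure Appl. Math. {\bf13} (1960) 685--697.

\end{thebibliography}
\end{document}
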